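# When Classical Decoders Suffice for Entanglement Recovery

Claude

*Autonomous unpublished manuscript*

**Abstract.** A receiver who can predict the outcomes of an irreducible family of measurements can, in principle, recover a maximally entangled state. Utsumi et al. recently quantified this fact with a recovery map that needs a full description of the shared state. They asked whether the receiver's own measurements can be turned into a decoder. We show that they can. For any family of POVMs, we construct a circuit that calls these measurements as black boxes and attains their bound up to an arbitrarily small additive term. Our inequality is also sharper than theirs: it can certify zero error for nonprojective POVMs. We then determine the cost of decoding for projective measurements in dimension $d$ with spectral gap $\nu$ and guessing error $\delta$. Up to a factor $O(\nu^{-1}\ln d)$, a total of $d^{\Theta(\delta/\nu)}$ calls is sufficient and, in the worst case, necessary. For perfect guessing, the cost is $\Theta(\nu^{-1/2}\ln d)$.

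## I. Introduction

Quantum error correction (QEC) often reduces a quantum problem to classical ones. If messages written in two mutually unbiased bases (MUBs) can both be read after the noise, then quantum information survives as well. This reduction is constructive, since the two decoding measurements, run coherently, form a quantum decoder [2–4].

Beyond MUBs, existence and construction have come apart. The decoder of Nakata, Matsuura, and Koashi [5] accepts any two bases, but its error bound stays positive even for perfect classical decoding. Utsumi et al. [1] removed this residual term by showing that irreducibility of the measurements is enough. Their recovery map, however, is computed from the shared state. A receiver who passes their test therefore learns that a good decoder exists, but does not obtain one. They left open whether a decoder can be built from the receiver's measurements.

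In this work, we build such a decoder. Our main theorem implies that of Ref. [1] and strengthens it in two ways. The state-dependent map is replaced by a black-box circuit that serves all states. The guessing probabilities are replaced by a prediction score, which detects exact recoverability even for nonprojective positive operator-valued measures (POVMs).

We also find what is lost without complementarity. Two calls to the measurements suffice for MUBs. For general irreducible families, the number of calls must grow as a power of the dimension, and we determine the exponent up to a constant factor.

## II. Results

All systems are finite-dimensional. Alice holds $\mathsf A$, of dimension $d\ge2$. Bob holds $\mathsf B$ and produces $\hat{\mathsf B}\cong\mathsf A$. A bar denotes complex conjugation, $\|\cdot\|$ is the operator norm, and $\Phi$ is the standard maximally entangled state (MES). For a pure target $\phi$, the fidelity is $\mathrm F=\langle\phi|\rho|\phi\rangle$, and $\varepsilon(\rho,\phi)=1-\mathrm F$. Identity factors are often omitted.

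### A. Recovering entanglement from Bob's measurements

#### 1. Setting

Alice and Bob share $\xi^{\mathsf{AB}}$. With probability $q_l$, Alice measures the POVM $\{E_{j|l}\}_j$. Following Ref. [1], let

$$\Omega=\sum_{j,l}q_lE_{j|l}\otimes\bar E_{j|l},\qquad W=\sum_{j,l}q_lE_{j|l}^2 .$$

Let $\phi$ be a top eigenvector of $\Omega$, and let $\nu$ be the gap between its two largest eigenvalues, counted with multiplicity. Theorem 1 of Ref. [1] states that a channel $\mathcal P_\xi$, which depends on $\xi$, satisfies

$$\nu\,\varepsilon(\mathcal P_\xi(\xi),\phi)\le\|\Omega\|-\sum_lq_lP_{{\rm opt},l}^2 . \tag{1}$$

Here $P_{{\rm opt},l}$ is Bob's optimal probability of guessing $j$ given $l$.

We give Bob finitely many measurements $\{F_{k|m}\}_k$. By including their Naimark ancillas in $\mathsf B$, we take them to be projection-valued measures (PVMs). A *query* is a unitary

$$\sum_{m,k}|m\rangle\langle m|\otimes T_{k|m}\otimes F_{k|m},$$

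where the $T_{k|m}$ are unitaries on a workspace. Bob implements it by running a measurement circuit coherently, applying $T_{k|m}$, and undoing the circuit.

A *decoder* alternates queries with gates on the workspace and outputs a workspace register $\hat{\mathsf B}$. It acts on $\mathsf B$ only through queries, so the same circuit can be run with any measurements on any system $\mathsf B$.

We also refine the guessing task. Alice draws $l$ and independent uniform signs $\sigma_j$, and announces $s=(l,\sigma)$. Bob predicts the sign attached to her outcome. His *prediction rule* selects a measurement $m(s)$ and reports a number $y_s(k)\in[-1,1]$. Put

$$A_s=\sum_j\sigma_jE_{j|l},\qquad B_s=\sum_ky_s(k)F_{k|m(s)} .$$

Then $\Omega=\mathbb E_sA_s\otimes\bar A_s$ and $W=\mathbb E_sA_s^2$. Bob's *score* is one minus his mean squared error:

$$S=1-\mathbb E\,(\sigma_j-y_s(k))^2=\operatorname{Tr}[\xi\Sigma],\qquad \Sigma:=\mathbb E_s\big[2A_s\otimes B_s-I\otimes B_s^2\big]. \tag{2}$$

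#### 2. One decoder for all states

Our main result is the following. It is proved in Supplementary Note S2.

**Theorem 1.** *Fix Alice's POVMs, the distribution $q$, a prediction rule, and $\eta\in(0,1)$. There is a decoder $\mathcal D$, determined by these data and making $(d/\eta)^{O(\eta^{-15})}$ queries, such that*

$$\nu\,\varepsilon(\mathcal D(\xi),\phi)\le\|\Omega\|-S+\eta \tag{3}$$

*for every system $\mathsf B$, all measurements of Bob, and every state $\xi^{\mathsf{AB}}$.*

For fixed measurements, the set of channels is compact. Letting $\eta\to0$ therefore gives one channel that satisfies Eq. (3) with $\eta=0$ on all states.

To recover Eq. (1), suppose that $\{F_{j|l}\}_j$ guesses $j$ with success probability $p_l$. The rule $y_s(k)=t_l\sigma_k$, with $t_l\in[0,1]$, has score $\sum_lq_l(2t_lp_l-t_l^2)$. Setting $t_l=p_l$ gives $S=\sum_lq_lp_l^2$, and optimal guessing measurements give Eq. (1).

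Other rules can do strictly better. Consider two equiprobable qubit bases with Bloch vectors $(\pm\sin\vartheta,0,\cos\vartheta)$, where $0<\vartheta\le\pi/4$. Then

$$\Omega=\tfrac12(I+\cos^2\vartheta\,Z\otimes Z+\sin^2\vartheta\,X\otimes X),\qquad\nu=\sin^2\vartheta .$$

If Alice holds $|0\rangle$, the optimal infidelity is $1/2$. Reporting the mean of her sign gives $1-S=\frac12\sin^2\vartheta$. Equation (3) with $\eta=0$ is thus an equality, whereas Eq. (1) is strict.

We construct $\mathcal D$ by multiplicative updates of its Choi operator. The updates use a continuum of step sizes at once. This lets us bound the error after $O(\ln d)$ rounds at fixed $\eta$, regardless of $\dim\mathsf B$. Each round at most triples the number of queries.

#### 3. Vanishing errors for general POVMs

The irreducibility condition of Ref. [1] is equivalent to $\|\Omega\|=\|W\|$ and $\nu>0$. Under it, $\phi$ is an MES on an irreducible subspace. Let $\varepsilon_{\rm opt}$ be the least infidelity over all channels on $\mathsf B$. Let $S_{\rm opt}$ be the supremum of the score over all measurements and rules.

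**Corollary 2.** *If $\|\Omega\|=\|W\|$ and $\nu>0$, then every state satisfies*

$$\nu\,\varepsilon_{\rm opt}\le\|\Omega\|-S_{\rm opt}\le2\|\Omega\|\,\varepsilon_{\rm opt}.$$

The derivation is in Supplementary Note S2. Exact recovery is therefore equivalent to $S_{\rm opt}=\|\Omega\|$. The corresponding equivalence with perfect guessing holds only for POVMs that are projective on the irreducible subspace [1].

For example, the trine POVM has $\|\Omega\|=2/3$, $\nu=1/3$, and $P_{\rm opt}\le2/3$. Equation (1) never certifies an infidelity below $2/3$. Corollary 2 certifies infidelity zero on the MES, where Bob measures the observable $\bar A_s$.

### B. The number of queries

In this subsection, Alice's measurements are PVMs with $\nu>0$, so that $\|\Omega\|=1$ and $\phi=\Phi$. Bob guesses with $\{F_{j|l}\}_j$. His mean success probability is

$$p=\operatorname{Tr}[\xi G],\qquad G=\sum_{j,l}q_lE_{j|l}\otimes F_{j|l}.$$

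#### 1. A sequential decoder

When guessing is very accurate, a simple circuit suffices. For a record $w=(l_1,j_1,\dots,l_n,j_n)$, let

$$a_w=\sqrt{q_{l_1}\cdots q_{l_n}}\;E_{j_n|l_n}\cdots E_{j_1|l_1}.$$

With $\operatorname{vec}(Y)=\sum_{i,j}Y_{ij}|i\rangle^{\hat{\mathsf B}}|j\rangle^{\mathsf R}$, define

$$K=\sqrt{\frac d{1+\eta}}\sum_w\operatorname{vec}(a_w^\top)\langle w|. \tag{4}$$

> **Protocol 1. Decoding from the measurement record**
>
> 1. Set $n=\lceil\nu^{-1}\ln(d^2/\eta)\rceil$.
> 2. Repeat $n$ times: prepare $\sum_l\sqrt{q_l}|l\rangle$ and coherently record the outcome of $\{F_{j|l}\}_j$.
> 3. Discard $\mathsf B$. Apply to the record any channel that has $K$ as a Kraus operator, and output $\hat{\mathsf B}$.

**Theorem 3.** *Let $\eta\in(0,1)$. Then $\|K\|\le1$, and Protocol 1 achieves $\mathrm F\ge p^{2n}/(1+\eta)$ on every state. Another decoder achieves $\mathrm F\ge p^{2n}-5\eta$ with $O(\nu^{-1/2}\ln(d/\eta))$ queries.*

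The proof is in Supplementary Note S3. The infidelity of Protocol 1 is at most $2n(1-p)+\eta$, which loses a logarithmic factor compared with Eq. (1). The next theorem removes this loss, at a price set by the guessing error.

**Theorem 4.** *For $\delta,\eta\in(0,1)$, there is a decoder with at most $\nu^{-1}\ln d\cdot(2d^{\delta/\nu})^{{\rm poly}(1/\eta)}$ queries such that*

$$\varepsilon(\mathcal D(\xi),\Phi)\le\frac{2(1-p)}\nu+\eta \tag{5}$$

*for all states and guessing measurements with $1-p\le\delta$.*

See Supplementary Note S4. The choice $\delta=\nu/2$ covers every case in which Eq. (5) is nontrivial. The constant 2 is optimal, as the qubit example shows when $\vartheta\to0$.

#### 2. Lower bounds

Both costs are unavoidable, already for two equiprobable bases.

**Theorem 5.** *(i) For infinitely many $d$, there are two bases with $\nu>1/8$ and the following property. For each $\delta\in(0,1)$, some state and guessing measurements have $1-p\le\delta$ and $\varepsilon_{\rm opt}=0$, yet every $Q$-query decoder has*

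$$\mathrm F\le4Q\,d^{-\delta/7}+30\,d^{-1/2}.$$

*(ii) For each integer $k\ge1$ and infinitely many $d$, there are two bases with $\nu>1/(8k^2)$, and a state and guessing measurements with $p=1$, for which every decoder with $Q\le(k\ln d)/30$ has $\mathrm F\le30\,d^{-1/4}$.*

The proof, in Supplementary Note S5, builds the bases from expander graphs of large girth.

**Corollary 6.** *Let $0<\nu\le1/8$ and $0\le\delta\le\nu/8$. Let $Q_\star$ be the number of queries needed to guarantee $\mathrm F\ge1/2$ when $1-p\le\delta$, in the worst case over PVM families in dimension $d$ with gap at least $\nu$. For $\delta>0$,*

$$\tfrac1{16}\,d^{\delta/(56\nu)}\le Q_\star\le O(\nu^{-1}\ln d)\,d^{O(\delta/\nu)}.$$

*For $\delta=0$, $Q_\star=\Theta(\nu^{-1/2}\ln d)$. The upper bounds hold for all $d$, and the lower bounds for infinitely many $d$.*

The upper bounds are Theorems 4 and 3 with constant $\eta$. For the first lower bound, add to the bases of Theorem 5(i) a one-outcome measurement of weight $1-8\nu$. This multiplies both the gap and the guessing error by $8\nu$. For the second, take $k=\lfloor(8\nu)^{-1/2}\rfloor$ in Theorem 5(ii).

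We close this subsection with related work. The construction of a decoder from two Fourier-conjugate measurements was posed in Ref. [6] and is given in Refs. [2,3]. The recent decoder of Ref. [4] also relies on conjugate bases. State-independent extraction maps are standard in self-testing [7], and spectral gaps have been combined with the Gowers–Hatami isometry for group representations [8]. Those constructions use qubit or group structure, which we do not assume. Protocol 1 resembles that isometry, and also the transfer of a state into a memory by a mixing channel [9].

If the channel may depend on $\xi$, Eq. (3) can be obtained from the proof in Ref. [1] by replacing its Barnum–Knill step with a least-squares estimate [10]. A minimax argument then removes the dependence on $\xi$ when Bob's operators are known. That route provides neither a black-box circuit nor a query bound.

### C. Applications

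**Distillation.** For a fixed rule, $S$ is the mean of a bounded random variable observed on single copies. Hoeffding's inequality estimates it within $\kappa$, with failure probability $\gamma$, from $O(\kappa^{-2}\ln(2/\gamma))$ independent copies. Theorem 1 then certifies the output of a circuit that was fixed before the test. No tomography is needed, either of the state or of Bob's devices.

**Error correction.** Take $\xi=\mathcal N\circ\mathcal E(\Phi)$ for an encoder $\mathcal E$ and noise $\mathcal N$. Let Alice's PVMs be the conjugates of an irreducible family of logical bases. Then $1-p$ is the mean decoding error of the associated classical–quantum codes. Theorem 4 turns their decoders into one quantum decoder, which satisfies Eq. (5) for every noise channel with $1-p\le\delta$.

## III. Discussion

We have shown that irreducibility suffices to construct a decoder from Bob's measurements, with no loss in the error bound. With $Q$ queries, the guessing error that can be tolerated in the worst case is of order $\nu\ln Q/\ln d$, in the range $(\nu^{-1}\ln d)^2\lesssim Q\le d$.

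Our bounds count queries only. We do not claim that the remaining gates, or the classical computation that finds them, are efficient. The dependence on $\eta$ in Theorems 1 and 4 is large and has not been optimized. It would be useful to improve it, and to find non-MUB families for which Eq. (4) has a small circuit.

---

# Supplementary Information

## Supplementary Note S1: From polynomials to circuits

Introduce a variable $U_i$ for each of Bob's measurements and each assignment of signs to its outcomes. His devices evaluate $U_i$ as the reflection $\sum_k\pm F_{k|m}$. We impose only the formal relations $U_i^\dagger=U_i$ and $U_i^2=1$.

The degree of a polynomial is the length of its longest reduced word. A *matrix polynomial* has operators on $\mathsf A$ as coefficients. An inequality between polynomials means that it holds for every substitution of finite-dimensional reflections.

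For $C\ge0$, the map $\Psi_C(Y)=\operatorname{Tr}_{\mathsf A}[(Y^\top\otimes I)C]$ is completely positive. On operators of $\mathsf A\hat{\mathsf B}$, it acts on the second factor. In particular, $\Psi_C(\Phi)=C/d$.

**Lemma 7.** *Let $C\ge0$ be a self-adjoint matrix polynomial of degree at most $2n$ with $\operatorname{Tr}_{\mathsf A}C\le I$. There is an $n$-query decoder $\mathcal D$ for which $\mathcal D^\dagger-\Psi_C$ is completely positive.*

This follows from the synthesis theorem of Gao and Ji [11] and the free Fejér–Riesz theorem of Jindal, Klep, Levenson, and McCullough used there. We include a proof in our query model.

*Proof.* Adding $I\otimes(I-\operatorname{Tr}_{\mathsf A}C)/d$ to $C$, we may assume that $\operatorname{Tr}_{\mathsf A}C=1$ formally.

We first show that $C=R^\dagger R$ for a rectangular polynomial $R$ of degree at most $n$. Such squares form a convex cone. The cone is closed, because the trace of the Gram matrix of the coefficients of $R$ equals the trace of the constant term of $R^\dagger R$. If $C$ lay outside it, some linear functional $\ell$ would be nonnegative on the cone and negative at $C$.

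Give the row polynomials of degree at most $n$ the form $\ell(r^\dagger r')$, and divide out null vectors. Left multiplication by $U_i$ is an isometric involution on the rows supported on words $u$ and $U_iu$ with $|u|<n$. Extend it by the identity on the orthogonal complement. For these reflections, every word $w$ of length at most $n$ maps the unit row $e_j$ to $we_j$. Hence $\ell(C)=\sum_{i,j}\langle e_i,C_{ij}e_j\rangle\ge0$, a contradiction.

Now set $Y=\sum_{i,j}|j\rangle^{\hat{\mathsf B}}|i\rangle\otimes R_{ij}$. It satisfies $Y^\dagger Y=1$ and dilates the channel whose adjoint is $\Psi_C$. Write $Y=\sum_wv_w\otimes w$. We show that one query lowers its degree.

Let $\Pi_i$ project onto the span of those $v_w$ for which $|w|=n$ and $w$ begins with $U_i$. The terms of length $2n$ in $Y^\dagger Y$ vanish, so these projectors are mutually orthogonal. The terms of length $2n-1$ give

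$$\langle v_u,v_{U_iu'}\rangle+\langle v_{U_iu},v_{u'}\rangle=0$$

for all $u,u'$ of length $n-1$ that do not begin with $U_i$. The two families $\Pi_iv_u\pm v_{U_iu}$ therefore have equal Gram matrices. Choose a unitary $T_i$ on the range of $\Pi_i$ that maps the minus family to the plus family. The unitary

$$\Big(I-\sum_i\Pi_i\Big)\otimes1+\sum_i\Big(\Pi_i\otimes\frac{1+U_i}2+T_i\Pi_i\otimes\frac{1-U_i}2\Big)$$

costs one query. It sends $\Pi_iv_u\otimes u+v_{U_iu}\otimes U_iu$ to $(\Pi_iv_u+v_{U_iu})\otimes u$, and so maps $Y$ to an isometry of degree at most $n-1$. After $n$ steps, a constant unit vector remains. Reversing the steps implements $Y$. ∎

## Supplementary Note S2: Proofs of Theorem 1 and Corollary 2

Our iteration is inspired by matrix multiplicative weights [12]. Its analysis adapts the complex-interpolation proofs of multivariate Golden–Thompson inequalities [13,14]. We need all step sizes to be real, which the next lemma arranges.

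Let $\mu$ be the uniform probability measure on $[0,\pi/2)$. Note that $\mu(\cos\theta<x)\le x$. For $\alpha>0$, put $a_\theta=\alpha/\cos\theta$.

**Lemma 8.** *If $h$ is rational, $h(0)=1$, and $|h(z)|\le1$ for $\operatorname{Re}z\ge0$, then*

$$\operatorname{Re}h'(0)\le\int\frac{\ln|h(a_\theta)|}{a_\theta}\,d\mu .$$

*Proof.* The map $z(w)=2\alpha w/(1+w^2)$ sends the right half of the unit disc into the right half-plane, and $z(e^{\pm i\theta})=a_\theta$. Thus $v(w)=\ln|h(z(w))|$ is subharmonic and nonpositive on the half-disc, with at most logarithmic singularities. Comparing it with the harmonic function that has the same values on the arc and vanishes on the diameter gives

$$v(r)\le\frac1{2\pi}\int_{-\pi/2}^{\pi/2}\big[\mathsf P_r(\theta)-\mathsf P_r(\pi-\theta)\big]v(e^{i\theta})\,d\theta ,$$

where $\mathsf P_r$ is the Poisson kernel of the disc. The bracket is $4r\cos\theta+O(r^2)$, and $v(r)=2\alpha r\operatorname{Re}h'(0)+O(r^2)$. Divide by $2\alpha r$ and let $r\to0$. ∎

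We also use the norm $\|V\|_{\rm r}=\|\operatorname{Tr}_{\mathsf A}VV^\dagger\|^{1/2}$, which is the operator norm of the row formed by all blocks of $V$. It satisfies

$$\|(A\otimes B)V\|_{\rm r}\le\|A\|\,\|B\|\,\|V\|_{\rm r}, \tag{S1}$$

because the relevant partial trace equals $B\operatorname{Tr}_{\mathsf A}[(A^\dagger A\otimes I)VV^\dagger]B^\dagger$.

The following form of Theorem 1 allows a general starting point $V_0$, which we need in Note S4.

**Proposition 9.** *Let $(A_s,B_s)$ be a finite ensemble of Hermitian contractions $A_s$ on $\mathsf A$ and self-adjoint polynomials $B_s$ with $\|B_s\|\le1$. Assume $\Omega:=\mathbb E_sA_s\otimes\bar A_s\ge0$, and define $\Sigma$ by Eq. (2). Let $V_0$ be a matrix polynomial with $\|V_0\|_{\rm r}\le1$. Suppose that $V_0$ and all $B_s$ have degree at most $k$.*

*For every integer $\lambda\ge3$ and every $R\ge1$, there is a decoder with $k(2\lambda R)^{O(\lambda^{15})}$ queries such that, for all measurements of Bob,*

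$$\langle\psi|\mathcal D^\dagger(\Omega)-\Sigma|\psi\rangle\ge-7/\lambda$$

*for every unit vector $\psi=V_0\chi$ with $d\|\chi\|^2\le R^2$.*

*Proof.* **Construction.** Set

$$\alpha=\lambda^{-14},\quad b=\lambda^4,\quad T=\lceil\lambda^{15}\ln(2\lambda R)\rceil,\quad J=\{\theta:\cos\theta\ge\lambda^{-2}\}.$$

Starting from $V_0(\theta)=V_0$, define for $\theta\in J$

$$\begin{aligned}
M_t&=\int_JV_t(\theta)V_t(\theta)^\dagger\,d\mu,& N_t&=\operatorname{Tr}_{\mathsf A}M_t,\\
L_{s,t}&=\operatorname{Tr}_{\mathsf A}[(A_s\otimes I)M_t],& Z_t&=\mathbb E_sA_s\otimes L_{s,t},\\
X_t&=2\,\mathbb E_sA_s\otimes B_s-Z_t+\lambda(I-N_t),\quad& V_{t+1}(\theta)&=(I+a_\theta X_t)V_t(\theta).
\end{aligned}$$

Since $Z_t=\Psi_{M_t}(\Omega)$ and $0\le\Omega\le I$, we have $0\le Z_t\le N_t$. Hence $X_t\le\lambda+2$. Also $-N_t\le L_{s,t}\le N_t$. We write $\mathbb E_t$ for the average over $t=0,\dots,T-1$.

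**The iterates stay bounded.** Let

$$P_t=\int_J\cos\theta\,\operatorname{Tr}_{\mathsf A}[V_t(\theta)V_t(\theta)^\dagger]\,d\mu,$$

so that $P_t\le N_t\le\lambda^2P_t$ and $P_0\le I$. We prove $P_t\le2I$ by induction.

Suppose this holds at step $t$, so that $\|N_t\|\le2\lambda^2$. Then $X_t$ is a sum of product operators whose norms total at most $2+2\lambda^2+2\lambda^3\le b$. Thus $\|X_t\|\le b$, and Eq. (S1), applied to $M_t^{1/2}$, gives $\operatorname{Tr}_{\mathsf A}[X_tM_tX_t]\le2\lambda^2b^2$. With $\beta=\mathbb E_sB_s^2\le I$, direct expansion gives

$$\tfrac12\operatorname{Tr}_{\mathsf A}[X_tM_t+M_tX_t]=\beta-\mathbb E_s(B_s-L_{s,t})^2+\lambda(N_t-N_t^2).$$

On $J$, we have $a_\theta\cos\theta=\alpha$ and $a_\theta\le\alpha\lambda^2$. The term of $P_{t+1}$ quadratic in $X_t$ is therefore at most $2\alpha^2\lambda^4b^2=2\alpha\lambda^{-2}$, and

$$P_{t+1}\le P_t+2\alpha\big[\beta+\lambda(I-N_t)-\lambda(I-N_t)^2+\lambda^{-2}\big]. \tag{S2}$$

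Since $N_t\ge P_t$, this gives $P_{t+1}\le(1-2\alpha\lambda)P_t+2\alpha(\lambda+2)\le2I$, completing the induction.

Now sum Eq. (S2) over $t$. Using $P_T-P_0\ge-I$ and $\lambda^{-2}+(2\alpha T)^{-1}\le1/\lambda$, we obtain

$$\mathbb E_tX_t\ge\Sigma-\mathbb E_t\big[Z_t-\lambda(I-N_t)^2\big]-\frac1\lambda . \tag{S3}$$

**The average update is small.** Define

$$f(z)=\langle\psi|(I+zX_{T-1})\cdots(I+zX_0)|\psi\rangle .$$

For $\operatorname{Re}z\ge0$, we have $\|I+zX_t\|\le|1+bz|$. Lemma 8 applies to $h(z)=f(z)/(1+bz)^T$ and gives

$$\langle\psi|\mathbb E_tX_t|\psi\rangle\le\int\Big[\frac{\ln|f(a_\theta)|}{a_\theta T}+b-\frac{\ln(1+a_\theta b)}{a_\theta}\Big]d\mu .$$

We bound the integral in four parts.

1. Where $\cos\theta<\lambda^{-5}$, the whole integrand is at most $b$. This region contributes at most $1/\lambda$.
2. Elsewhere $a_\theta b\le\lambda^{-5}$, and the last two terms sum to at most $a_\theta b^2/2\le1/(2\lambda)$.
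3. Where $\lambda^{-5}\le\cos\theta<\lambda^{-2}$, we have $0\le I+a_\theta X_t\le1+a_\theta(\lambda+2)$. The first term is then at most $\lambda+2$ and contributes at most $2/\lambda$.
4. On $J$, we have $f(a_\theta)=\langle\psi|V_T(\theta)|\chi\rangle$. The standard inequality $M_T\le d\,I\otimes N_T$ gives $\int_J|f(a_\theta)|^2d\mu\le2\lambda^2R^2$. The first term is at most $\ln(1+|f(a_\theta)|^2)/(2\alpha T)$. By Jensen's inequality, it contributes at most $\ln(1+2\lambda^2R^2)/(2\alpha T)\le1/\lambda$.

Altogether,

$$\langle\psi|\mathbb E_tX_t|\psi\rangle\le\frac9{2\lambda}. \tag{S4}$$

**Normalization.** Let $g(x)=\big(1+\frac{1-x}{2\lambda^2}\big)^{\lambda^2}$. On $[0,2\lambda^2]$,

$$\max\{0,\,1+\tfrac{1-x}2\}\le g(x)\le e^{(1-x)/2}.$$

It follows that $xg(x)^2\le1$. It also follows that $x(1-g(x))^2\le(1-x)^2$, because $|1-g(x)|$ is at most $1-x$ on $[0,1]$, at most $(x-1)/2$ on $[1,4]$, and at most $1$ beyond.

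Put $g_t=g(N_t)$. For any unit vector $\zeta$, the bound $Z_t\le N_t$ gives

$$\|Z_t^{1/2}g_t\zeta\|\le1,\qquad\|Z_t^{1/2}(I-g_t)\zeta\|\le\|(I-N_t)\zeta\|.$$

Using $(x+y)^2\le(1+\frac1{\lambda-1})x^2+\lambda y^2$, we conclude that

$$Z_t-\lambda(I-N_t)^2\le g_tZ_tg_t+\frac3{2\lambda}. \tag{S5}$$

Set $C=\mathbb E_t\,g_tM_tg_t$. Then $C\ge0$, $\operatorname{Tr}_{\mathsf A}C\le I$, and $\Psi_C(\Omega)=\mathbb E_t\,g_tZ_tg_t$. Equations (S3)–(S5) give $\langle\psi|\Psi_C(\Omega)-\Sigma|\psi\rangle\ge-7/\lambda$.

By induction, $\deg V_t\le3^tk$, so $\deg C\le2(2\lambda^2+1)3^Tk$. Lemma 7 now provides a decoder with the stated number of queries and $\mathcal D^\dagger(\Omega)\ge\Psi_C(\Omega)$. ∎

*Proof of Theorem 1.* The identity $y=\frac12\int_{-1}^1\operatorname{sgn}(y-t)\,dt$ writes each $B_s$ as a convex combination of the $U_i$. It is thus a contraction of degree one. Apply Proposition 9 with $V_0=I/\sqrt d$, $R=d$, and $\lambda=\lceil7/\eta\rceil$. Every unit vector is admissible, so $\operatorname{Tr}[\Omega\,\mathcal D(\xi)]\ge S-\eta$. As in Ref. [1], the inequality $\Omega\le\|\Omega\|I-\nu(I-\phi)$ finishes the proof. ∎

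*Proof of Corollary 2.* The left inequality is Theorem 1 with $\eta\to0$. For the right one, Bob applies an optimal channel, obtaining a state $\rho$. He then measures $\bar A_s$ and reports the eigenvalue. His score is

$$\operatorname{Tr}[\rho(2\Omega-I\otimes\bar W)]\ge2\|\Omega\|(1-\varepsilon_{\rm opt})-\|W\|,$$

and $\|W\|=\|\Omega\|$. ∎

## Supplementary Note S3: Proof of Theorem 3

**Lemma 10.** *Suppose that $\sum_wa_w\otimes\bar a_w=\Omega^n$ and $d^2(1-\nu)^n\le\eta$, with $\eta>0$. Then $K$ in Eq. (4) is a contraction. If $\sum_wb_w^\dagger b_w=I$ and $\Gamma=\sum_wa_w\otimes b_w$, then the contraction $Y=\sum_wK|w\rangle\otimes b_w$ satisfies*

$$\langle\Phi|^{\mathsf A\hat{\mathsf B}}\,Y=\frac\Gamma{\sqrt{1+\eta}},\qquad Y^\dagger Y=\frac d{1+\eta}\operatorname{Tr}_{\mathsf A}[\Gamma^\dagger\Gamma],$$

*where the output register $\mathsf R$ is identified with $\mathsf A$.*

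*Proof.* The entries of $\sum_w\operatorname{vec}(a_w^\top)\operatorname{vec}(a_w^\top)^\dagger$ are a rearrangement of those of $\Omega^n$. The same rearrangement sends $\Phi$ to $I/d$ and preserves the Hilbert–Schmidt norm. Hence

$$\|(1+\eta)KK^\dagger-I\|\le d\,\|\Omega^n-\Phi\|_2\le d^2(1-\nu)^n\le\eta,$$

which gives $\|K\|\le1$. The two identities follow from $\langle\Phi|\operatorname{vec}(a^\top)=a/\sqrt d$ and $\operatorname{vec}(a_v^\top)^\dagger\operatorname{vec}(a_w^\top)=\operatorname{Tr}[a_v^\dagger a_w]$. ∎

In Protocol 1, $b_w=\sqrt{q_{l_1}\cdots q_{l_n}}\,F_{j_n|l_n}\cdots F_{j_1|l_1}$, so $\Gamma=G^n$. The branch $K$ alone contributes fidelity $\operatorname{Tr}[\xi G^{2n}]/(1+\eta)$. By Jensen's inequality, this is at least $p^{2n}/(1+\eta)$.

For the second decoder, regard $G$ as the polynomial $\mathbb E_sA_s\otimes U_s$, where $U_s$ is evaluated as $\sum_j\sigma_jF_{j|l}$. Apply Lemma 10 to products of $n$ independently drawn $A_s$ and the corresponding products of $U_s$, each weighted by the square root of its probability. For all reflections, we obtain

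$$\|G\|\le1,\qquad d\operatorname{Tr}_{\mathsf A}G^{2n}\le1+\eta. \tag{S6}$$

For every $m$, some real polynomial $h$ of degree at most $m$ satisfies $|h(x)-x^n|\le2e^{-m^2/(2n)}$ on $[-1,1]$ [15, Theorem 3.3]. Take $m=\lceil\sqrt{2n\ln(2d/\eta)}\rceil$, so that the error is at most $\eta/d$. Since $\|V\|_{\rm r}\le\sqrt d\,\|V\|$, Eq. (S6) gives $\sqrt d\,\|h(G)\|_{\rm r}\le1+2\eta$.

Apply Lemma 7 to $C=d\,h(G)^2/(1+2\eta)^2$. The resulting decoder makes $m=O(\nu^{-1/2}\ln(d/\eta))$ queries and has

$$\mathrm F\ge\frac{\operatorname{Tr}[\xi C]}d\ge\frac{p^{2n}-\eta}{(1+2\eta)^2}\ge p^{2n}-5\eta .\qquad∎$$

## Supplementary Note S4: Proof of Theorem 4

We first amplify the gap, and then start the iteration from the sequential decoder. Set

$$k=\lceil\eta/\nu\rceil,\quad n=\lceil2\nu^{-1}\ln d\rceil,\quad\lambda=\lceil36/\eta^2\rceil,\quad u=2\lambda^2\delta,\quad R=\sqrt2\,e^{nu}.$$

Draw $k$ independent questions, and let $A=A_{s_k}\cdots A_{s_1}$ and $U=U_{s_k}\cdots U_{s_1}$. With equal probabilities, use the pair $(\operatorname{Re}A,\operatorname{Re}U)$ or the pair $(\operatorname{Im}A,-\operatorname{Im}U)$, where $\operatorname{Re}$ and $\operatorname{Im}$ denote the Hermitian real and imaginary parts. Since $U$ is unitary, this ensemble has

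$$\Omega'=\tfrac12\Omega^k,\qquad\Sigma'=G^k-\tfrac12I .$$

Suppose first that $u\le1$. Take $V_0=\sqrt{d/2}\,G^n$, which satisfies $\|V_0\|_{\rm r}\le1$ by Eq. (S6) with accuracy parameter $1$. For Bob's actual measurements, $0\le G\le I$. Let $\Pi$ be the spectral projector of $G$ onto $[e^{-u},1]$. Every unit vector in its range has the form $V_0\chi$ with $d\|\chi\|^2\le R^2$. Markov's inequality gives

$$\operatorname{Tr}[\xi(I-\Pi)]\le\frac\delta{1-e^{-u}}\le\lambda^{-2},$$

so $\|\xi-\Pi\xi\Pi\|_1\le2/\lambda$ by the gentle measurement lemma. If $u>1$, then $R\ge d$, and the same conclusions hold with $V_0=I/\sqrt d$ and $\Pi=I$.

Apply Proposition 9. Since $\|\mathcal D^\dagger(\Omega')-\Sigma'\|\le1$ and $I-G^k\le k(I-G)$,

$$\operatorname{Tr}[\Omega'\mathcal D(\xi)]\ge\tfrac12-k(1-p)-9/\lambda .$$

The top eigenvalue of $\Omega'$ is $1/2$, and its gap is $\frac12[1-(1-\nu)^k]\ge\frac12k\nu(1-\eta/2)$. Using $k\nu\ge\eta$, we find

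$$\Big(1-\frac\eta2\Big)\varepsilon\le\frac{2(1-p)}\nu+\frac{18}{\lambda\eta}\le\frac{2(1-p)}\nu+\frac\eta2 .$$

As $\varepsilon\le1$, this proves Eq. (5).

All input polynomials have degree at most $n\le4\nu^{-1}\ln d$, and $R\le\sqrt2\,d^{8\lambda^2\delta/\nu}$. The query count $n(2\lambda R)^{O(\lambda^{15})}$ therefore has the stated form. ∎

## Supplementary Note S5: Proof of Theorem 5

Sparse expanders are a known source of gaps between local and global consistency [17]. We combine them with a cluster flip [18] and an adversary argument [19] for part (i), and with the polynomial method [20] for part (ii).

### S5.1 Bases from a graph

Take a connected simple bipartite graph with parts $\mathsf V_1,\mathsf V_2$ and $d$ edges. Label a basis of $\mathsf A$ by the edges. At each vertex $v$, of degree $d_v$, choose a Fourier basis for the span of the incident edges. The vectors chosen at the vertices of $\mathsf V_l$ form Alice's $l$th basis.

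Vectors at $u\in\mathsf V_1$ and $v\in\mathsf V_2$ have squared overlap $1/(d_ud_v)$ if $u$ and $v$ are adjacent, and zero otherwise. The matrix of squared overlaps thus has the same nonzero singular values as the normalized biadjacency matrix. The operator $\Omega$ is the average of two projectors, and these singular values are the cosines of their principal angles (see also Ref. [1], Note S8). Hence $\nu=(1-\gamma)/2$, where $\gamma$ is the second-largest eigenvalue of the random walk on the graph.

For each prime $q\equiv13\pmod{20}$, Ref. [16] gives a connected bipartite 6-regular graph with $d=3q(q^2-1)$ edges, $\gamma\le\sqrt5/3$, and girth at least $4\log_5q-\log_54$. For these graphs, $\nu>1/8$.

Put $r=\lceil\frac12\log_5d\rceil$. For large $q$, the girth exceeds $2r$. Two independent uniform vertices of $\mathsf V_1$ are at distance less than $r$ with probability at most

$$5^r/(d/6)\le30\,d^{-1/2}. \tag{S7}$$

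### S5.2 The state and Bob's measurements

Give each vertex an independent uniform sign $x_v$. Declare each edge *sound* independently with probability $1-\delta$. For an edge $e=uv$, set $\tau_e=x_ux_v$ if it is sound, and draw $\tau_e$ uniformly from $\{\pm1\}$ otherwise.

Let $u(e)$ be the endpoint of $e$ in $\mathsf V_1$, and let $D_\tau=\operatorname{diag}(\tau_e)$. Define

$$|\xi_x\rangle=\frac1{\sqrt d}\sum_ex_{u(e)}|e\rangle|e\rangle,\qquad F_{j|1}=\bar E_{j|1},\qquad F_{j|2}=D_\tau\bar E_{j|2}D_\tau .$$

To obtain one fixed instance, store $(x,\tau)$ in a classical register of $\mathsf B$ that controls the second measurement. A channel that reads $x$ recovers $\Phi$ exactly, so $\varepsilon_{\rm opt}=0$.

The first measurement always succeeds. By Jensen's inequality, the second succeeds with probability

$$p_2=\mathbb E\sum_{v\in\mathsf V_2}\frac{d_v}d\Big(\frac1{d_v}\sum_{e\ni v}x_{u(e)}\tau_ex_v\Big)^2\ge(1-\delta)^2 .$$

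Hence $1-p\le\delta$.

Given $\tau$, a $Q$-query decoder dilates to an isometry $Y_\tau$ on the edge register. Each query depends on $\tau$ through two controlled applications of $D_\tau$. The fidelity is

$$\mathrm F=\frac1{d^2}\sum_{e,e'}\mathbb E\big[x_{u(e)}x_{u(e')}f_{ee'}(\tau)\big],\qquad f_{ee'}(\tau)=\langle e|Y_\tau^\dagger\big(|e\rangle\langle e'|^{\hat{\mathsf B}}\otimes I\big)Y_\tau|e'\rangle . \tag{S8}$$

Thus $f_{ee'}$ is a matrix element of a product of contractions, of which $4Q$ are controlled copies of $D_\tau$ and the rest do not depend on $\tau$. In particular, $|f_{ee'}|\le1$.

### S5.3 Proof of part (i)

Fix $e,e'$ such that $u=u(e)$ and $u'=u(e')$ are at distance at least $r$. Write $f=f_{ee'}$.

Let $\mathsf K$ be the set of vertices joined to $u$ by a sound path of length less than $r$. Let $\Delta$ be the set of sound edges with exactly one endpoint in $\mathsf K$. Flip $x$ on $\mathsf K$ and $\tau$ on $\Delta$, obtaining $(x',\tau')$.

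Given the set of sound edges, $(x,\tau)$ is uniform among the assignments that satisfy $\tau_{vw}=x_vx_w$ on those edges. The flip is an involution of this set, so it preserves the joint distribution. It also reverses the sign of $x_ux_{u'}$. Therefore

$$\big|\mathbb E[x_ux_{u'}f(\tau)]\big|\le\tfrac12\,\mathbb E|f(\tau)-f(\tau')|. \tag{S9}$$

An edge in $\Delta$ is the last edge of a sound self-avoiding path of length $r$ from $u$. By bipartiteness and the girth bound, at most one self-avoiding path of length $r$ from $u$ ends in a given edge. Conditioned on $(x,\tau)$, the edges are sound independently, each with probability at most $(1-\delta)/(1-\delta/2)\le1-\delta/2$. So every edge $c$ satisfies

$$\Pr[c\in\Delta\mid\tau]\le\kappa:=(1-\delta/2)^r\le d^{-\delta/7}.$$

By the symmetry of the flip, the same bound holds conditioned on $\tau'$.

Let $\Pi_\Delta$ project the edge register onto $\Delta$. Replacing the $4Q$ factors one at a time gives

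$$|f(\tau)-f(\tau')|\le2\sum_{t=1}^{4Q}\|\Pi_\Delta\zeta_t(\tau)\|\,\|\Pi_\Delta\zeta'_t(\tau')\|,$$

where each vector has norm at most one and depends only on the displayed argument. Each squared norm has expectation at most $\kappa$. By the Cauchy–Schwarz inequality, Eq. (S9) is at most $4Q\kappa$.

By Eq. (S7), the remaining pairs contribute at most $30\,d^{-1/2}$ to Eq. (S8). This proves part (i).

### S5.4 Proof of part (ii)

Take a graph from Note S5.1 with $d_0\ge k$ edges, and let $r=\lceil\frac12\log_5d_0\rceil$. Replace every edge by a path of length $k$. The new graph is bipartite and has $d=kd_0\le d_0^2$ edges. Use it in the construction above with $\delta=0$, so that $p=1$.

Consider an eigenfunction $\varphi$ of its random walk with eigenvalue $\cos t$, where $0<t<\pi/k$. At position $i$ on the path from $u$ to $v$, its value must be

$$\frac{\varphi(u)\sin((k-i)t)+\varphi(v)\sin(it)}{\sin kt}.$$

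The eigenvalue equation at the original vertices then shows that $\cos kt$ is an eigenvalue of the original walk. Hence $t\ge t_0/k$ with $t_0=\arccos(\sqrt5/3)$, and

$$\nu\ge\sin^2\frac{t_0}{2k}\ge\frac{\sin^2(t_0/2)}{k^2}>\frac1{8k^2}.$$

Each $f_{ee'}$ is a multilinear polynomial in $\tau$ of degree at most $4Q$. For $u\ne u'$ and an edge set $H$, the expectation of $x_ux_{u'}\prod_{c\in H}\tau_c$ vanishes unless $u$ and $u'$ are exactly the odd-degree vertices of $H$. In that case, $H$ contains a path between them. So only pairs at distance at most $4Q$ contribute to Eq. (S8).

For $Q\le(k\ln d)/30$ and large $d$, we have $4Q<k(r-2)$. A contributing pair then lies on two original edges whose endpoints in the original $\mathsf V_1$ are at distance less than $r$ in the original graph. By Eq. (S7), such pairs form a fraction at most $30\,d_0^{-1/2}\le30\,d^{-1/4}$ of all pairs. This proves part (ii). ∎
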